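\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\CP{\mathbb{CP}}
\def\PP{\mathbb P}
\def\Cstar{\C^{\times}}
\def\cP{\mathcal P}
\def\cF{\mathcal F}
\def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title[Finite quotients of weighted projective spaces]
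{The classification of finite quotients of weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that homeomorphic quotients of weighted projective spaces by finite
  groups are isomorphic or complex conjugate as varieties, except possibly for
  one configuration of $E_8$~singularities. In particular, a toric variety that
  is homeomorphic to a fake weighted projective space is isomorphic to it. We
  also prove that the Mislin genus of every quotient consists of its Galois
  conjugates. The genus is rigid for fake weighted projective spaces, but can
  be arbitrarily large in general.
\end{abstract}

\maketitle

\section{Introduction}

The quotients of weighted projective spaces by finite groups form a large
class of orbifolds with the rational cohomology of~$\CP^n$. They include the
\emph{fake weighted projective spaces}~\cite{Buczynska}, that is, the complete
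simplicial toric varieties of Picard number one. For weighted projective
spaces themselves, the cohomology ring is due to Kawasaki~\cite{Kawasaki} and
the algebraic classification to Al~Amrani~\cite{AlAmrani}. Bahri, Franz,
Notbohm and Ray~\cite{BFNR} proved that homeomorphic weighted projective
spaces are isomorphic, showed that their Mislin genus is rigid, and
determined their homotopy types.

Here we take up the same questions for quotients by arbitrary finite groups.
In~\cite{BFNR} the weights are recovered from local cohomology groups, and the
genus is controlled by raising coordinates to powers. Neither device suffices
for quotients: distinct representations of a finite group can be
equivariantly homeomorphic~\cite{CS}, and power maps need not descend. We
replace the first by a global argument and the second by Galois symmetry. We
begin with the notation needed to state the results.

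Let $n\ge1$, and let $\chi=(\chi_0,\dots,\chi_n)$ be a vector of positive
integers without common factor. It defines a circle
\begin{equation}
  T=\bigl\{\operatorname{diag}(t^{\chi_0},\dots,t^{\chi_n}):t\in S^1\bigr\}
\end{equation}
of unitary transformations of $V=\C^{n+1}$. A \emph{weighted group} is a
closed subgroup $H\subset U(n+1)$ whose identity component is central and of
this form. The orbit space
\begin{equation}
  \PP(H)=S(V)/H
\end{equation}
of the unit sphere is a projective variety, namely the quotient of the weighted
projective space $\PP(\chi)=\PP(T)$ by the finite group~$H/T$. Its complex
conjugate is~$\PP(\bar H)$. We call $H$ \emph{normalized} if it contains no
reflection, meaning an element whose fixed space is a complex hyperplane. For
$H=T$ this is the usual normalization of weights. Every quotient of a weighted
projective space by a finite group of algebraic automorphisms is isomorphic
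to~$\PP(H)$ for some normalized~$H$ (Lemma~\ref{lem:normalize}).

A \emph{Poincar\'e subgroup} of~$H$ is a subgroup that is isomorphic to the
binary icosahedral group and is the pointwise stabilizer of~$E^\perp$ for some
complex plane~$E\subset V$. The circle~$T$ then acts on~$E$ by scalars~$t^w$,
and we call $w$ the \emph{weight} of the subgroup. For normalized~$H$, these
subgroups account for the strata of codimension two along which $\PP(H)$ has a
singularity of type~$E_8$. By the double suspension theorem, such strata are
generically invisible to topology once $n\ge3$.

\begin{theorem}\label{thm:homeo}
  For normalized weighted groups $H$ and~$H'$, the following conditions are
  equivalent:
  \begin{enumerate}
  \item\label{a1} $H'$ is conjugate in the unitary group to $H$ or to~$\bar H$.
  \item\label{a2} $\PP(H')$ is isomorphic to the variety~$\PP(H)$ or to its
    complex conjugate.
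  \item\label{a3} Some homeomorphism $\PP(H)\to\PP(H')$ carries the singular
    locus onto the singular locus.
  \end{enumerate}
  If no two Poincar\'e subgroups of~$H$ have the same weight, then they are
  also equivalent to:
  \begin{enumerate}\setcounter{enumi}{3}
  \item\label{a4} $\PP(H)$ and~$\PP(H')$ are homeomorphic.
  \end{enumerate}
\end{theorem}

The hypothesis preceding~\eqref{a4} is imposed on only one of the two groups.
It holds for all quotients by solvable groups, for all quotients without
$E_8$~singularities in codimension two, and for all surfaces. We have not been
able to decide whether it can be omitted; see Remark~\ref{rem:open}. It is not
needed for homeomorphisms that are bi-Lipschitz in the orbifold metrics, since
these satisfy~\eqref{a3} by~\cite[Cor.~C]{Lange}. When $H$ and~$H'$ are
connected, Theorem~\ref{thm:homeo} reduces to~\cite[Thm.~1.1]{BFNR}. Its
closest equivariant relative is Liulevicius' rigidity theorem for linear
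actions on~$\CP^n$~\cite{Liulevicius}.

Fake weighted projective spaces are the varieties~$\PP(H)$ with $H$ diagonal.
For them there is no exception, and complex conjugation plays no role.

\begin{theorem}\label{thm:toric}
  A toric variety that is homeomorphic to a fake weighted projective space is
  isomorphic to it.
\end{theorem}

We turn to homotopy theory. The \emph{Mislin genus} of~$X=\PP(H)$ consists of
the homotopy types of those simply connected CW~complexes~$Y$ of finite type
whose localizations satisfy $Y_{(p)}\simeq X_{(p)}$ at every prime~$p$. It is
\emph{rigid} if it has one element. Applying a field automorphism
$\sigma\in\Aut(\C)$ to the equations of~$X$ produces the \emph{Galois
conjugate}~$X^\sigma$.

\begin{theorem}\label{thm:genus}
  For every weighted group~$H$, the Mislin genus of~$\PP(H)$ is the set of
  homotopy types of its Galois conjugates. In particular, it is rigid if
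  $\PP(H)$ is defined over~$\Q$.
\end{theorem}

This contains the rigidity theorems of McGibbon~\cite[Thm.~4.2\,(ii)]{McGibbon}
for~$\CP^n$ and of~\cite[Thm.~1.3]{BFNR} for~$\PP(\chi)$, and it applies to all
fake weighted projective spaces. Let $v_0,\dots,v_n$ be the primitive
generators of the fan of such a space, in a lattice~$\Lambda$. We define its
\emph{$p$-content} to be the isomorphism class of $\Lambda\otimes\Z_{(p)}$
together with the unordered collection of submodules~$\Z_{(p)}v_i$. For
$\PP(\chi)$ with normalized weights we have $\Lambda=\Z^{n+1}/\Z\chi$, so the
$p$-content records the powers of~$p$ dividing the weights, as in~\cite{BFNR}.

\begin{theorem}\label{thm:homotopy}
  Two fake weighted projective spaces are homotopy equivalent if and only if
  they are so after localization at each prime. This is the case whenever
  their $p$-contents agree for all~$p$.
\end{theorem}

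For weighted projective spaces the condition on $p$-contents is also
necessary~\cite[Thm.~1.2]{BFNR}. We do not claim this in general, and we do not
obtain a list of the $p$-local homotopy types.

For non-abelian groups the genus need not be rigid, and the cohomology ring
need not determine the homotopy type.

\begin{theorem}\label{thm:nonrigid}
  For every~$m$ there is a quotient of some~$\CP^n$ by a finite group having
  $m$ Galois conjugates that are pairwise not homotopy equivalent, although
  their integral cohomology rings are isomorphic. In particular, the Mislin
  genus of~$\PP(H)$ can be arbitrarily large.
\end{theorem}

Conjugate varieties of different homotopy types go back to Serre~\cite{Serre}.
Schreieder~\cite{Schreieder} found simply connected smooth examples, which are
distinguished by their real cohomology rings. In the toric setting, the
cohomology ring determines the homotopy type of four-dimensional orbifolds
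without $2$-torsion~\cite{FSS}, but not that of toric manifolds in
general~\cite{FGIL}.

Section~\ref{sec:groups} collects the facts about weighted groups that we
need, including a theorem of Lange. Section~\ref{sec:homeo} contains the proofs
of Theorems \ref{thm:homeo} and~\ref{thm:toric}. The genus is determined in
Section~\ref{sec:genus}, and Theorems \ref{thm:homotopy}
and~\ref{thm:nonrigid} follow in Section~\ref{sec:homotopy}.

\section{Weighted groups and Lange's theorem}\label{sec:groups}

Let $H$ be a weighted group and $X=\PP(H)$. We write $G$ for the normal
subgroup of~$H$ generated by all isotropy groups~$H_x$, $x\in S(V)$.
Cohomology has integer coefficients unless others are shown. We use
Armstrong's theorem~\cite{Armstrong} in the following form: if a finite group
acts on a simply connected manifold and is generated by elements having fixed
points, then the orbit space is simply connected.

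\begin{lemma}\label{lem:basic}
  The group~$G$ is finite and $H=GT$. The space~$X$ is simply connected, with
  the rational cohomology ring of~$\CP^n$. The map $S(V)/G\to X$ is a principal
  bundle for the circle~$H/G$, and its Euler class generates $H^2(X)\cong\Z$.
\end{lemma}

\begin{proof}
  Any $h\in H$ can be diagonalized together with~$T$. Hence the coset~$hT$
  contains at least one element with eigenvalue~$1$, and only finitely many.
  So $H=GT$, and the union of all isotropy groups is a finite set of elements
  of finite order. It lies in the kernel of some positive power of the
  determinant, and this kernel is finite.

  The circle~$H/G$ acts freely on~$S(V)/G$, which is simply connected by
  Armstrong's theorem. Thus $X$ is simply connected and
  $\pi_2(X)\to\pi_1(H/G)$ is onto; that is, the Euler class is primitive in
  $H^2(X)=\Hom(\pi_2(X),\Z)$. Finally, the centralizer of~$T$ in~$U(n+1)$ is
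  connected, so $H/T$ acts trivially on
  $H^*(\PP(\chi);\Q)\cong H^*(\CP^n;\Q)$. This ring is
  therefore~$H^*(X;\Q)$.
\end{proof}

In particular $X=\Proj\C[V]^G$, where the grading comes from~$T$.

\begin{lemma}\label{lem:normalize}
  A quotient of a weighted projective space by a finite group of algebraic
  automorphisms is isomorphic to~$\PP(H)$ for a normalized weighted group~$H$.
  If the finite group is solvable, then $H$ may be taken solvable.
\end{lemma}

\begin{proof}
  A reductive group of graded automorphisms of a positively graded polynomial
  ring acts linearly in suitable homogeneous generators: choose an invariant
  graded complement to~$\mathfrak m^2$ in the irrelevant ideal~$\mathfrak m$.
  For normalized~$\chi$, the group $\Aut\PP(\chi)$ is the group of graded
  automorphisms of~$\C[V]$ modulo the central
  subgroup~$\Cstar$~\cite[\S4]{Cox}. We linearize the preimage of the given
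  finite group and take a maximal compact subgroup. This presents the quotient
  as~$\PP(H)$ for a weighted group~$H$.

  The reflections in~$H$ generate a normal subgroup $G_0\subset G$. By the
  Chevalley--Shephard--Todd theorem $V/G_0$ is an affine space, and after
  linearization $H/G_0$ acts on it as a weighted group. This step preserves
  the variety and replaces $G$ by~$G/G_0$, so after finitely many steps no
  reflections remain.
\end{proof}

For the rest of this section $H$ is normalized and $n\ge2$. The next lemma is a
variant of one of the steps in~\cite{Lange}.

\begin{lemma}\label{lem:orthogonal}
  Distinct Poincar\'e subgroups of~$H$ act on orthogonal planes.
\end{lemma}

\begin{proof}
  Poincar\'e subgroups lie in~$G$, so there are finitely many planes, and $H$
  permutes them. For planes $E$ and~$E'$ with orthogonal projections $\pi$
  and~$\pi'$, set
  \begin{equation*}
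    d(E,E')=\|(1-\pi')\pi\|=\bigl(2-\tr\pi\pi'\bigr)^{1/2},
  \end{equation*}
  using the Hilbert--Schmidt norm. This symmetric function vanishes only for
  equal planes and attains its maximum~$\sqrt2$ exactly for orthogonal ones.

  Choose distinct Poincar\'e subgroups $P$ and~$P'$ whose planes $E$ and~$E'$
  minimize~$d$. Let $g\in P$ have eigenvalues~$e^{\pm\pi i/5}$ on~$E$. Then
  $g-1=\pi(g-1)$ has operator norm $2\sin18^\circ<1$, whence
  \begin{equation*}
    d(gE',E')=\|(1-\pi')g\pi'\|=\|(1-\pi')\pi(g-1)\pi'\|<d(E,E').
  \end{equation*}
  By minimality $gE'=E'$. Such elements~$g$ generate~$P$, because all proper
  normal subgroups of~$P$ are central. So $E'$ is $P$-invariant. As $E$ is
  irreducible and $P$ fixes~$E^\perp$, we conclude that $E'\subset E^\perp$.
  The minimum of~$d$ is therefore~$\sqrt2$.
\end{proof}

The Poincar\'e subgroups thus generate a normal subgroup
$N=P_1\times\dots\times P_k$ of~$H$, and $V=E_1\oplus\dots\oplus E_k\oplus F$
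with $F=V^N$. In particular $k\le1$ for surfaces. The significance of~$N$ comes
from the following special case of Lange's characterization of manifold
quotients.

\begin{theorem}[{\cite[Thm.~A]{Lange}}]\label{thm:lange}
  Let $m\ge3$, and let $K\subset U(m)$ be a finite group without reflections.
  Then $\C^m/K$ is a topological manifold if and only if $K$ is a product,
  possibly empty, of binary icosahedral groups acting on mutually orthogonal
  complex planes.
\end{theorem}

\begin{lemma}\label{lem:locus}
  Let $x\in S(V)$. The variety~$X$ is smooth at~$[x]$ if and only if $H_x=1$.
  The space $X\times\R^2$ is a topological manifold near~$([x],0)$ if and only
  if $H_x\subset N$.
\end{lemma}

\begin{proof}
  The slice representation at~$x$ is~$V$ with a trivial line removed. The
  first claim then follows from the Chevalley--Shephard--Todd theorem. For the
  second, note that $X\times\R^2$ is locally homeomorphic to~$V/H_x$. If this
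  is a manifold, then each factor of~$H_x$ given by Theorem~\ref{thm:lange} is
  the full pointwise stabilizer in~$H$ of its fixed space, since that space
  contains~$x$. So $H_x\subset N$. Conversely, if $H_x\subset N$, then $H_x$ is
  the product of those~$P_i$ for which $x\perp E_i$, and
  Theorem~\ref{thm:lange} applies again.
\end{proof}

It remains to describe the action of $Q=H/N$ on $W=V/N$. Identify each~$E_i$
with~$\C^2$ so that $P_i$ becomes a fixed binary icosahedral group
$I\subset SU(2)$. Klein's invariants of degrees $12$, $20$ and~$30$ identify
$\C^2/I$ with
\begin{equation}
  D=\bigl\{(x,y,z)\in\C^3:x^5+y^3+z^2=0\bigr\}.
\end{equation}
The normalizer of~$I$ in~$U(2)$ is~$S^1I$, and the circle $S^1I/I$ acts on~$D$
with weights~$(6,10,15)$. Consequently
\begin{equation}\label{eq:Q}
  W=D^k\times F\qquad\text{and}\qquad Q\subset(S^1\wr S_k)\times U(F),
\end{equation}
and $H$ is the full preimage of~$Q$ in $(S^1I\wr S_k)\times U(F)$. We regard
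$S^1\wr S_k$ as the group of unitary monomial matrices. For $j\ge1$, raising
their entries to the $j$-th power defines a $k$-dimensional
representation~$M_j$ of~$Q$. The identity component of~$Q$ is a central circle,
which we identify with~$S^1$ so that its weights on $F$ and on the~$M_j$ are
positive. Its weights on~$M_1$ are proportional to the weights
of~$P_1,\dots,P_k$.

\section{Classification up to homeomorphism}\label{sec:homeo}

Let $H$ and~$H'$ be normalized and $n\ge2$; primes indicate objects associated
with~$H'$. We treat conditions \eqref{a3} and~\eqref{a4} of
Theorem~\ref{thm:homeo} together. In case~\eqref{a4}, the groups $N$ and~$N'$
are as above. In case~\eqref{a3} we take $N=N'=1$ instead, so that $k=0$, $Q=H$
and $W=F=V$. Either way, Lemma~\ref{lem:locus} shows that the given
homeomorphism $f\colon X\to X'$ maps
\begin{equation*}
  X_\circ=\{[x]\in X:H_x\subset N\}
\end{equation*}
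onto~$X'_\circ$. We first lift~$f$, following Fox's treatment of branched
coverings~\cite{Fox}.

\begin{proposition}\label{prop:lift}
  There are an isomorphism $\alpha\colon Q\to Q'$ of Lie groups and an
  $\alpha$-equivariant homeomorphism $W\to W'$.
\end{proposition}

\begin{proof}
  Set $Y=S(V)/G$ and $\Sigma=S(V)/N$. By Lemma~\ref{lem:basic}, $f$ preserves
  the Euler classes of $Y\to X$ and $Y'\to X'$ up to sign. It therefore lifts
  to a homeomorphism $f_1\colon Y\to Y'$ that is equivariant for one of the two
  isomorphisms $H/G\to H'/G'$.

  Let $S_\circ$, $\Sigma_\circ$ and~$Y_\circ$ be the preimages of~$X_\circ$ in
  $S(V)$, $\Sigma$ and~$Y$. The complement of~$S_\circ$ is the union of the
  fixed spheres of the elements of~$G\setminus N$. These have real codimension
  at least four, so $S_\circ$ is simply connected. Each~$P_i$ fixes a point
  of~$S_\circ$, namely a generic unit vector in~$E_i^\perp$. Hence
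  $\Sigma_\circ$ is simply connected by Armstrong's theorem. The group~$G/N$
  acts freely on it, so $\Sigma_\circ\to Y_\circ$ is a universal covering, and
  $f_1$ lifts to a homeomorphism $f_2\colon\Sigma_\circ\to\Sigma'_\circ$.

  Every $s\in\Sigma$ has arbitrarily small neighbourhoods~$U$ such that
  $U\cap\Sigma_\circ$ is non-empty and connected. Let $y\in Y$ be the image
  of~$s$, and choose disjoint open neighbourhoods of the finitely many points
  of~$\Sigma'$ above~$f_1(y)$. For small~$U$, the connected set
  $f_2(U\cap\Sigma_\circ)$ lies in their union, and hence in one of them. So
  $f_2$ has a limit at~$s$. The same applies to its inverse, and $f_2$ extends
  to a homeomorphism $\Sigma\to\Sigma'$ over~$f_1$.

  A homeomorphism of~$\Sigma$ over the identity of~$Y$ is a deck
  transformation on the dense subset~$\Sigma_\circ$, so it belongs to~$G/N$.
  It follows that $Q$, which acts faithfully, is the group of all
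  homeomorphisms of~$\Sigma$ that cover the action of an element of~$H/G$.
  Conjugation by~$f_2$ is therefore a continuous isomorphism $Q\to Q'$. Since
  $W$ is the open cone on~$\Sigma$, the claim follows.
\end{proof}

To exploit this, we need to recognize a representation by counting
eigenvalues. Call a complex representation~$U$ of~$Q$ \emph{positive} if the
central circle acts with positive weights. For a function
$e\colon S^1\to\Z$ of finite support and $q\in Q$, let $e_U(q)$ be the sum
of~$e(\lambda)$ over the eigenvalues~$\lambda$ of~$q$ on~$U$, counted with
multiplicity. The definition extends additively to virtual representations.

\begin{lemma}\label{lem:count}
  Assume that $\gamma=\sum_\eta e(\eta)\eta^{-1}$ is non-zero. If $U$ and~$U'$
  are positive and $e_U=e_{U'}$, then $U\cong U'$.
\end{lemma}

\begin{proof}
  Cancel all common irreducible summands, and suppose that $U\oplus U'$ is
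  still non-zero, with smallest weight~$w$. Consider the finite sum
  $\sum_{t\in S^1}t^{-w}e_U(tq)$. An eigenvector of~$q$ with
  eigenvalue~$\lambda$ and weight~$v$ contributes
  \begin{equation*}
    \sum_\eta e(\eta)\sum_{t^v=\eta/\lambda}t^{-w},
  \end{equation*}
  which is zero for $v>w$ and equals $w\gamma\lambda$ for $v=w$. The sum is
  thus $w\gamma$ times the trace of~$q$ on the subspace of weight~$w$. So the
  subspaces of weight~$w$ in $U$ and~$U'$ are isomorphic, a contradiction.
\end{proof}

We apply this to two functions. The first is the indicator function~$\delta$
of~$\{1\}$, for which $\delta_U(q)$ is the dimension of the fixed space;
compare~\cite{LW,Liulevicius} for rigidity results of this kind. The second,
$\eps$, sends $e^{2\pi ij/5}$ to the Legendre
symbol~$\bigl(\frac j5\bigr)$ and vanishes elsewhere. It has $\gamma=\sqrt5$.
Both are related to the topology of~$W$ through the virtual representation
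\begin{equation}\label{eq:R}
  R=F+M_2+M_3+M_5-M_1.
\end{equation}

\begin{lemma}\label{lem:fixed}
  Let $q\in Q$.
  \begin{enumerate}
  \item\label{f1} The complex dimension of $\Fix(q,W)$ is~$\delta_R(q)$.
  \item\label{f2} Let $\Z/5$ act on $\Fix(q^5,W)$ through~$q$. Near each point
    of an open dense subset of $\Fix(q,W)$, this space is equivariantly
    homeomorphic to a neighbourhood of the origin in a complex
    representation~$U$ of~$\Z/5$ with
    \begin{equation}\label{eq:eps}
      \eps_U(q)=\eps_R(q)+4\,\eps_{M_1}(q).
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both claims are compatible with products and hold for the factor~$F$. So we
  may assume that $W=D^\ell$ and that $q$ permutes the factors cyclically. Then
  $q^\ell$ acts on each factor as the same element $c\in S^1$, and the
  eigenvalues of~$q$ on~$M_j$ are the $\ell$-th roots of~$c^j$.

  If $c$ has order $j=2$, $3$ or~$5$, then $\Fix(c,D)$ is the cuspidal curve
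  $z=0$, $y=0$ or $x=0$, respectively. Its normalization is an
  $S^1$-equivariant homeomorphism from the line of weight~$j$. Any other
  $c\ne1$ fixes only the origin. Hence $\Fix(q,W)\cong\Fix(c,D)$ has dimension
  $\delta(c^2)+\delta(c^3)+\delta(c^5)-\delta(c)$, which proves~\eqref{f1}.

  If $5$ divides~$\ell$, then $\Fix(q^5,W)\cong\Fix(c,D)^5$, with the factors
  permuted cyclically. At a generic diagonal point, $U$ is a multiple of the
  regular representation, so $\eps_U(q)=0$. The right-hand side
  of~\eqref{eq:eps} also vanishes, because the $\ell$-th roots of~$c^j$ include
  either all fifth roots of unity or none.

  Otherwise, projection to one factor identifies $\Fix(q^5,W)$ with
  $\Fix(c^5,D)$, and the action of~$q^\ell$ with that of~$c$. Passing from
  $(D^\ell,q)$ to $(D,c)$ multiplies both sides of~\eqref{eq:eps}
  by~$\bigl(\frac\ell5\bigr)$. We may therefore take $\ell=1$, when the
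  right-hand side is
  \begin{equation}\label{eq:rhs}
    \eps(c^2)+\eps(c^3)+\eps(c^5)+3\,\eps(c).
  \end{equation}
  Suppose that $c$ has order~$5$. Then $x$ and~$y$ are local coordinates on~$D$
  at a non-zero fixed point, so the eigenvalues on~$U$ are $c^6=c$ and~$1$.
  Since $\eps(c^2)=\eps(c^3)=-\eps(c)$, both sides equal~$\eps(c)$. If $c^5$
  has order $j\in\{2,3,5\}$, then $U$ is the line of weight~$j$, and both sides
  equal~$\eps(c^j)$. In the remaining cases $c=1$ or $\Fix(c^5,D)$ is a point;
  then $U$ is trivial and every term of~\eqref{eq:rhs} vanishes.
\end{proof}

The choice of the odd prime~$5$ allows us to use the following result.

\begin{theorem}[{\cite{HP,MR}}]\label{thm:odd}
  Equivariantly homeomorphic real representations of a finite group of odd
  order are isomorphic.
\end{theorem}

It suffices here to have an equivariant homeomorphism of germs at the origin.
Indeed, open cone neighbourhoods are unique~\cite{Kwun}, and the proof uses
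only radial maps, which are equivariant.

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
  The implications
  $\eqref{a1}\Rightarrow\eqref{a2}\Rightarrow\eqref{a3}\Rightarrow\eqref{a4}$
  are clear. For $n=1$ a normalized group acts freely on~$S(V)$, so it is the
  circle with weights~$(1,1)$. Let $n\ge2$, assume \eqref{a3} or~\eqref{a4},
  and apply Proposition~\ref{prop:lift}. After replacing $H'$ by its complex
  conjugate if necessary, $\alpha$ is the identity on the central circle. We
  use it to identify $Q'$ with~$Q$; then $F'$ and the~$M'_j$ are positive
  representations of~$Q$.

  Lemma~\ref{lem:fixed}\,\eqref{f1} gives $\delta_R=\delta_{R'}$. Moving the
  negative terms to the other side and applying Lemma~\ref{lem:count}, we
  obtain $R=R'$. In case~\eqref{a3} this says that $V\cong V'$ as
  representations of~$H$, and \eqref{a1} follows.

  Now consider case~\eqref{a4}. For each~$q$, the homeomorphism $W\to W'$ takes
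  some point of the open dense set in Lemma~\ref{lem:fixed}\,\eqref{f2} into
  the corresponding set for~$W'$. By Theorem~\ref{thm:odd}, the local
  representations $U$ and~$U'$ are isomorphic over~$\R$. Since
  $\eps(\bar\eta)=\eps(\eta)$, this implies $\eps_U(q)=\eps_{U'}(q)$. From
  \eqref{eq:eps} and $R=R'$ we get $\eps_{M_1}=\eps_{M'_1}$, and therefore
  $M_1\cong M'_1$ by Lemma~\ref{lem:count}. In particular $k=k'$.

  By hypothesis the weights on~$M_1$ are distinct, hence so are those
  on~$M'_1$. As the circle is central, $Q$ acts on both by diagonal matrices,
  and after renumbering it does so through the same $k$ characters. Thus
  $M_j\cong M'_j$ for all~$j$, and \eqref{eq:R} yields $F\cong F'$. An
  equivariant isometry $F\to F'$ now identifies the two
  embeddings~\eqref{eq:Q} of~$Q$. Their full preimages $H$ and~$H'$ are
  therefore conjugate.
\end{proof}

\begin{remark}\label{rem:open}
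  Without any hypothesis on the Poincar\'e subgroups, the proof shows that a
  homeomorphism forces $Q\cong Q'$, $R=R'$ and $M_1\cong M'_1$, up to complex
  conjugation. If weights are repeated, however, $M_1$ may be monomial in
  several inequivalent ways. Whether topology distinguishes all of them is the
  question we leave open.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
  A toric variety homeomorphic to a fake weighted projective space is compact
  and a rational homology manifold, so its fan is complete and
  simplicial~\cite[Thm.~11.4.8]{CLS}. Its second Betti number is one, so it is
  itself a fake weighted projective space. The quotient
  construction~\cite{Cox} presents both varieties by diagonal weighted groups,
  and these are normalized because the generators of the fans are primitive. A
  diagonal group has no Poincar\'e subgroups and equals its complex conjugate.
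  Theorem~\ref{thm:homeo} completes the proof.
\end{proof}

\section{The Mislin genus}\label{sec:genus}

As in~\cite{BFNR}, we assemble equivalences by means of homotopy pullbacks,
but we use completions rather than localizations. Background may be found
in~\cite{MP,Sullivan}. We write $Y^\wedge_p$ for the $p$-completion of~$Y$,
$\Z_p$ for the $p$-adic integers, and $\hat\Z=\prod_p\Z_p$.

Let $Y$ and~$Z$ be simply connected CW~complexes of finite type with the
rational cohomology ring of~$\CP^n$, and fix generators $\xi_Y$ and~$\xi_Z$ of
their second cohomology groups. For~$\PP(H)$ we always choose the generator
that has an ample positive multiple. The \emph{degree} of a map
$f\colon Y^\wedge_p\to Z^\wedge_p$ is the element $a\in\Z_p$ such that
$f^*\xi_Z=a\,\xi_Y$ in cohomology with coefficients in~$\Z_p$. Equivalently,
it describes the effect of~$f$ on~$\pi_2$ modulo torsion. The degree of an
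equivalence is a unit.

\begin{lemma}\label{lem:patch}
  Let $\cP$ be a non-empty set of primes, and $a$ an integer divisible by none
  of them. If there is an equivalence $f_p\colon Y^\wedge_p\to Z^\wedge_p$ of
  degree~$a$ for every $p\in\cP$, then the localizations $Y_\cP$ and~$Z_\cP$
  are homotopy equivalent.
\end{lemma}

\begin{proof}
  The arithmetic square~\cite[Chap.~13]{MP} exhibits $Z_\cP$ as the homotopy
  pullback of
  \begin{equation*}
    Z_0\longrightarrow Z_{\mathbb A}\longleftarrow\prod_{p\in\cP}Z^\wedge_p,
  \end{equation*}
  where $Z_0$ and $Z_{\mathbb A}$ are the rationalizations of~$Z$ and of the
  product. Their only non-zero homotopy groups lie in degrees $2$ and~$2n+1$,
  and are $\Q$ and $\mathbb A=\Q\otimes\prod_{p\in\cP}\Z_p$, respectively. The
  rational homology of~$Y$ vanishes above degree~$2n$. By obstruction theory,
  maps from~$Y$ to $Z_0$ and to~$Z_{\mathbb A}$ are therefore classified by
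  their degrees in $\Q$ and in~$\mathbb A$. So the map $Y\to Z_0$ of degree~$a$
  and the map defined by the~$f_p$ become homotopic in~$Z_{\mathbb A}$. The
  resulting map $Y\to Z_\cP$ induces isomorphisms in rational homology and in
  mod~$p$ homology for $p\in\cP$. Hence it is a $\cP$-localization.
\end{proof}

Now let $X=\PP(H)=\Proj\C[V]^G$ and $\sigma\in\Aut(\C)$. Then
$X^\sigma=\Proj\C[V]^{\sigma(G)}$ is again a finite quotient of a weighted
projective space. Let $\kappa\colon\Aut(\C)\to\hat\Z^\times$ be the cyclotomic
character, with components~$\kappa_p$; recall that it is surjective. The
representations of~$G$ on the weight spaces of~$V$ are determined by their
characters, so
\begin{equation}\label{eq:open}
  X^\sigma\cong X\qquad\text{if}\quad\kappa(\sigma)\equiv1\pmod{|G|}.
\end{equation}
The next lemma is an instance of Sullivan's Galois symmetry~\cite{Sullivan}.

\begin{lemma}\label{lem:galois}
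  For every prime~$p$ there is an equivalence
  $X^\wedge_p\to(X^\sigma)^\wedge_p$ of degree~$\kappa_p(\sigma)$.
\end{lemma}

\begin{proof}
  By the comparison theorem of Artin and Mazur~\cite[Thm.~12.9]{AM}, the
  profinite completion of a complex variety agrees with that of its \'etale
  homotopy type, which depends only on the underlying scheme. The varieties
  $X$ and~$X^\sigma$ are isomorphic as schemes and both are simply connected,
  so we obtain equivalences of their $p$-completions.

  The isomorphism of schemes preserves ampleness and the first Chern classes
  in $H^2_{\text{\'et}}(-;\varprojlim\mu_m)\cong\hat\Z$, where $\mu_m$ denotes
  the $m$-th roots of unity. It therefore matches positive integer multiples
  of the two chosen generators, and hence the generators themselves. To pass
  to constant coefficients one trivializes~$\mu_m$ by~$e^{2\pi i/m}$. This
  element is raised to the power~$\kappa(\sigma)$ by~$\sigma$, which gives the
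  stated degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
  Let $Y$ lie in the genus of~$X$. It has the same rational cohomology ring,
  and there are equivalences $X^\wedge_p\to Y^\wedge_p$, of degrees
  $u_p\in\Z_p^\times$ say. Choose $\sigma$ with $\kappa_p(\sigma)=u_p$ for
  all~$p$. Lemma~\ref{lem:galois} then provides equivalences
  $(X^\sigma)^\wedge_p\to Y^\wedge_p$ of degree~$1$, so $X^\sigma\simeq Y$ by
  Lemma~\ref{lem:patch}.

  Conversely, fix $\sigma$ and a prime~$p$. Choose an integer
  $a\equiv\kappa(\sigma)\pmod{p|G|}$, and $\tau\in\Aut(\C)$ such that
  $\kappa_p(\tau)=a/\kappa_p(\sigma)$ and all other components
  of~$\kappa(\tau)$ are~$1$. Then $X^\tau\cong X$ by~\eqref{eq:open}, so
  $X^\wedge_p$ has a self-equivalence of degree~$a/\kappa_p(\sigma)$.
  Composition yields an equivalence $X^\wedge_p\to(X^\sigma)^\wedge_p$ of
  degree~$a$, and Lemma~\ref{lem:patch} gives
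  $X_{(p)}\simeq(X^\sigma)_{(p)}$.
\end{proof}

\section{Classification up to homotopy equivalence}\label{sec:homotopy}

We apply Theorem~\ref{thm:genus} first to toric quotients, and then to a
family of $p$-groups.

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
  Toric varieties are defined over~$\Q$, so the first claim follows from
  Theorem~\ref{thm:genus}. Suppose that $X$ and~$X'$ have the same $p$-content.
  After renumbering, there is an isomorphism
  $\psi\colon\Lambda\otimes\Z_{(p)}\to\Lambda'\otimes\Z_{(p)}$ with
  $\psi(v_i)=c_iv'_i$ for units~$c_i$. The generators of each fan satisfy a
  single linear relation, with positive coefficients, so the~$c_i$ have a
  common sign. Multiplying $\psi$ by an integer prime to~$p$, we arrange that
  $c_i>0$ and $\psi(\Lambda)\subset\Lambda'$.

  Now $\psi$ identifies the fans, and exhibits $X'$ as the quotient of~$X$ by
  the finite subgroup $\Lambda'/\psi(\Lambda)$ of its
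  torus~\cite[Prop.~3.3.7]{CLS}. This subgroup has order prime to~$p$, and it
  acts trivially on homology because the torus is connected. By transfer,
  $X\to X'$ is an isomorphism in $\Z_{(p)}$-homology, so
  $X_{(p)}\simeq X'_{(p)}$.
\end{proof}

For Theorem~\ref{thm:nonrigid} we need a quotient whose completion has few
self-equivalences. Fix a prime $p\ge5$, and consider the Lie ring
\begin{equation}
  \mathfrak k=(\Z/p^3)\,e_1\oplus(\Z/p^3)\,e_2\oplus(\Z/p^4)\,e_3,
  \qquad[x,y]=p\,(x\times y),
\end{equation}
whose bracket is induced by the cross product on~$\Z^3$. It is nilpotent of
class $4<p$, and its centre~$\mathfrak z$ is generated by~$p^2e_3$. Under the
Lazard correspondence~\cite{Lazard} between $p$-groups and Lie rings of class
less than~$p$, it defines a group~$K$ of exponent~$p^4$ whose centre is cyclic
of order~$p^2$. A $p$-group with cyclic centre has a faithful irreducible
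unitary representation; we fix one, $V_0$, and regard $K$ as a group of
matrices. Set
\begin{equation}
  H=S^1K,\qquad\Gamma=\mu_{p^5}K,
\end{equation}
where $S^1$ and its subgroups~$\mu_m$ consist of scalars. By Schur's lemma
$K\cap S^1=\mu_{p^2}$, and the centre of~$\Gamma$ is~$\mu_{p^5}$.

\begin{lemma}\label{lem:aut}
  Every automorphism~$\rho$ of~$\Gamma$ acts on~$\mu_p$ as the identity or as
  inversion.
\end{lemma}

\begin{proof}
  The Lie ring of~$\Gamma$ is the sum of~$\mathfrak k$ and its own centre, and
  $\mu_p$ corresponds to the subgroup generated by~$p^3e_3$. So $\rho$ induces
  an automorphism of
  $\mathfrak k/\mathfrak z=\Z/p^3\oplus\Z/p^3\oplus\Z/p^2$, which we represent
  by an integer matrix~$A$. Reading the bracket modulo~$p^2$, we see that the
  reduction $\bar A\in GL_3(\F_p)$ preserves the cross product. This means
  $\bar A^{t}\bar A=(\det\bar A)\,1$. Taking determinants gives
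  $\det\bar A=1$, so $\bar A$ is orthogonal. Since $e_3$ has order~$p^2$ in
  $\mathfrak k/\mathfrak z$, the vector $\bar Ae_3$ is a multiple of~$e_3$, and
  hence equals~$\pm e_3$. As $p^4\mathfrak k=0$, we find
  \begin{equation*}
    \rho(p^3e_3)=p^2[\rho e_1,\rho e_2]=p^3(Ae_1\times Ae_2)=p^3Ae_3
    =\pm p^3e_3.\qedhere
  \end{equation*}
\end{proof}

For $1\le r\le\infty$, let $S_r$ be the unit sphere in~$V_0^{\oplus r}$, and put
$X_r=S_r/H$ and $B_r=S_r/\Gamma$. For finite~$r$, the space~$X_r$ is a quotient
of an ordinary projective space by~$K$. Define a homomorphism
\begin{equation*}
  \lambda\colon\Gamma\to\mu_p,\qquad
  \lambda(tg)=t^{p^4}\quad(t\in\mu_{p^5},\ g\in K).
\end{equation*}
Its kernel $\mu_{p^4}K$ has exponent~$p^4$, and contains every isotropy group
of~$H$ on~$S_r$ because all eigenvalues of~$K$ lie in~$\mu_{p^4}$. Hence
$B_r\to X_r$ is a principal circle bundle, and $S_r/\ker\lambda\to B_r$ is a
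covering. The latter defines a class $b\in H^1(B_r;\mu_p)$, compatibly for
all~$r$.

We shall recover automorphisms of~$\Gamma$ from maps into~$B_\infty$. The tool
is a special case of a result of Broto, Levi and Oliver; see
also~\cite[Prop.~3.1]{Foley}.

\begin{theorem}[{\cite[Prop.~4.2]{BLO}}]\label{thm:blo}
  Let $\Phi$ be a diagram of classifying spaces of finite $p$-groups, indexed
  by a finite poset. For any finite $p$-group~$\Gamma$, the natural map
  \begin{equation*}
    \bigl(\hocolim\Map(B\Gamma,\Phi)\bigr)^\wedge_p\to
    \Map\bigl(B\Gamma,(\hocolim\Phi)^\wedge_p\bigr)
  \end{equation*}
  is a homotopy equivalence. In particular, every map
  $B\Gamma\to(\hocolim\Phi)^\wedge_p$ factors up to homotopy through a space of
  the diagram.
\end{theorem}

\begin{lemma}\label{lem:maps}
  The homotopy groups of~$(B_\infty)^\wedge_p$ are finite. If $u$ is prime
  to~$p$ and some map $B\Gamma\to(B_\infty)^\wedge_p$ pulls $b$ back to
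  $\lambda^u\in\Hom(\Gamma,\mu_p)$, then $u\equiv\pm1\pmod p$.
\end{lemma}

\begin{proof}
  Let $\cF$ be the family of subgroups of~$\Gamma$ that fix a non-zero vector
  of~$V_0$. The fixed set in~$S_\infty$ of a subgroup is contractible if the
  subgroup belongs to~$\cF$, and empty otherwise. So $B_\infty$ is equivalent
  to the nerve of the category of orbits~$\Gamma/L$,
  $L\in\cF$~\cite{Elmendorf}. By subdivision~\cite{Slominska}, this nerve is a
  homotopy colimit over the finite poset of conjugacy classes of chains
  $L_0<\dots<L_s$ in~$\cF$. The space attached to a chain is $B(J/L_0)$, where
  $J$ is the intersection of the normalizers of the~$L_i$, and $b$ restricts on
  it to the homomorphism induced by~$\lambda$.

  In particular $B_\infty$ has homology of finite type. It is rationally
  acyclic, being a finite quotient of a contractible space, and it is
  nilpotent, being a principal circle bundle over a simply connected space.
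  The first claim follows.

  Given a map as in the statement, Theorem~\ref{thm:blo} yields a chain and a
  homomorphism $\rho\colon\Gamma\to J/L_0$ with $\lambda\rho=\lambda^u$. Let
  $z$ generate~$\mu_{p^5}$, and put $\omega=z^{p^4}$. Then $\rho(z)$ is
  represented by~$z^ug$ for some $g\in\ker\lambda$, so $\rho(\omega)$ is
  represented by~$\omega^u$. It is non-trivial because $L_0$ contains no
  scalar other than~$1$. But every non-trivial normal subgroup of the
  $p$-group~$\Gamma$ meets the centre, and hence contains~$\omega$. Thus
  $\rho$ is injective, which forces $L_0=1$ and $J=\Gamma$. Now
  Lemma~\ref{lem:aut} applies.
\end{proof}

\begin{proposition}\label{prop:degree}
  For all sufficiently large finite~$r$, every self-equivalence
  of~$(X_r)^\wedge_p$ has degree congruent to~$\pm1$ modulo~$p$.
\end{proposition}

\begin{proof}
  Let $u$ be a residue class that occurs for infinitely many~$r$. We must show
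  that $u=\pm1$. The space $(B_r)^\wedge_p$ is the homotopy fibre of the Euler
  class $(X_r)^\wedge_p\to K(\Z_p,2)$, and its fundamental group is a quotient
  of~$\pi_2K(\Z_p,2)$. A self-equivalence of degree~$a$ multiplies the Euler
  class by~$a$. It therefore induces a self-map of~$(B_r)^\wedge_p$ that is
  multiplication by~$a$ on~$\pi_1$.

  Choose a model of~$B\Gamma$ with finite skeleta~$B\Gamma^{(j)}$. Given
  $j\ge2$, take $r>j$ for which a degree $a\equiv u$ occurs. Since $S_r$ is
  $j$-connected, there is an equivariant map $E\Gamma^{(j)}\to S_r$. The
  composite
  \begin{equation*}
    B\Gamma^{(j)}\to(B_r)^\wedge_p\to(B_r)^\wedge_p\to(B_\infty)^\wedge_p
  \end{equation*}
  pulls $b$ back to~$\lambda^u$. So for each~$j$ the homotopy classes of maps
  $B\Gamma^{(j)}\to(B_\infty)^\wedge_p$ with this property form a non-empty
  set, which is finite by Lemma~\ref{lem:maps}. The inverse limit of these
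  sets is non-empty. By homotopy extension, an element of it is realized by a
  map defined on all of~$B\Gamma$, and Lemma~\ref{lem:maps} gives $u=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonrigid}]
  Take $p>4m$, and let $X=X_r$ be as in Proposition~\ref{prop:degree}. A
  homotopy equivalence $X^\sigma\to X^\tau$ has degree~$\pm1$. By
  Lemma~\ref{lem:galois} it gives a self-equivalence of~$X^\wedge_p$ of degree
  $\pm\kappa_p(\sigma)/\kappa_p(\tau)$, so
  $\kappa(\sigma)\equiv\pm\kappa(\tau)\pmod p$. The conjugates for which
  $\kappa(\sigma)$ is a square in~$\hat\Z^\times$ thus represent at least
  $(p-1)/4\ge m$ homotopy types. All lie in the genus of~$X$ by
  Theorem~\ref{thm:genus}.

  Suppose that $\kappa(\sigma)=v^2$. Lemma~\ref{lem:galois} gives a ring
  isomorphism
  \begin{equation*}
    H^*(X^\sigma)\otimes\hat\Z\to H^*(X)\otimes\hat\Z
  \end{equation*}
  sending $\xi_{X^\sigma}$ to~$v^2\xi_X$. Composing with the ring automorphism
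  that multiplies by~$v^{-i}$ in degree~$i$, we obtain one that sends
  $\xi_{X^\sigma}$ to~$\xi_X$. Since $\hat\Z\cap\Q=\Z$, the subring $H^*(X)$
  consists of the elements whose image in $H^*(X)\otimes\hat\Z\otimes\Q$ is a
  rational polynomial in~$\xi_X$, and likewise for~$X^\sigma$. The isomorphism
  therefore restricts to $H^*(X^\sigma)\cong H^*(X)$.
\end{proof}

\end{document}
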